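\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bL}{\bar{\mathcal{L}}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{A short proof of the convergence of the discrete Aubry--Mather model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Su and Thieullen proved that the cell equation of a Tonelli Hamiltonian on the torus, with or without discount, is approximated by discretizing the action in time. We give short, self-contained proofs of their two theorems. The first follows from one inequality between the discrete and the continuous Lax--Oleinik operators, obtained by Legendre duality. Its proof uses no minimizing curve, no Euler--Lagrange equation and no Mather measure, and it yields the weak KAM theorem instead of relying on it. For the second, the convergence as the discount vanishes is deduced from a convex combination of two solutions.

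\medskip
\noindent{\bf Keywords:} discrete weak KAM theory, Lax--Oleinik operator, effective Hamiltonian, Frenkel--Kontorova model, vanishing discount
\end{abstract}

\section{Introduction}

Throughout, $H:\T^d\times\R^d\to\R$ is a \emph{Tonelli Hamiltonian}, meaning a $C^2$ function with two properties:
\begin{itemize}
\item[(L1)] \textbf{Positive definiteness:} $\partial^2_pH(x,p)>0$ at every point;
\item[(L2)] \textbf{Superlinear growth:} $H(x,p)/|p|\to+\infty$ as $|p|\to+\infty$, uniformly in $x$.
\end{itemize}
The Lagrangian $L(x,v)=\max_p\{p\cdot v-H(x,p)\}$ is $C^2$ and has the same two properties in $v$. Functions on $\T^d$ are regarded as periodic functions on $\R^d$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the uniform norm.

The equations to be approximated are the \emph{cell equation} and the \emph{discounted cell equation},
\[
H(x,du)=\bar H,\qquad \delta u_\delta+H(x,du_\delta)=0 .
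\]
Lions, Papanicolaou and Varadhan \cite{LPV} solved the first by sending $\delta$ to $0$ in the second along a subsequence. Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZb} showed that the whole family $u_\delta+\bar H/\delta$ converges. Fathi \cite{Fat97,Fat08} recast the cell equation as an additive eigenvalue problem for the \emph{minimal action}
\[
\cE_\tau(x,y):=\inf\Big\{\int_0^\tau L(\gamma,\dot\gamma)\,ds:\ \gamma(0)=x,\ \gamma(\tau)=y\Big\},
\]
where $\gamma$ ranges over absolutely continuous curves in $\R^d$. We work with this variational form of the equations.

A computable substitute for $\cE_\tau$ is the \emph{discrete action}
\[
\cL_\tau(x,y):=\tau L\Big(x,\frac{y-x}{\tau}\Big).
\]
For $L=\frac12|v|^2-P\cdot v+V(x)$ it is the interaction of a Frenkel--Kontorova chain. Ground states of such chains, and the associated eigenvalue problem, were studied in \cite{ALD,CG,Gom,GT}. Su and Thieullen \cite{ST} proved two theorems on the limit $\tau\to0$, one without discount and one with discount. Our purpose is to prove both in full by a shorter route. The only general results we quote are Ascoli's theorem, the contraction principle and, for the second theorem, the weak compactness of probability measures on a compact space.

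For the first scheme, let $(\bL_\tau,u_\tau)$ solve the discrete eigenvalue problem and let $T^t$ be the Lax--Oleinik semigroup. We show that
\begin{equation}\label{eq:key}
\Big\|T^t[u_\tau]-u_\tau-t\,\frac{\bL_\tau}{\tau}\Big\|\le C\tau(1+t),\qquad\forall\,t,\tau>0 .
\end{equation}
Sending $\tau$ to $0$ proves at once that weak KAM solutions exist and that the scheme approximates them. Sending $t$ to $+\infty$ gives the error on $\bar H$.

For the second scheme, the main observation is that a weak KAM solution lying below $u_\delta+\bar H/\delta$ for one value of $\delta$ stays below it for all smaller values. The family therefore cannot have two accumulation points.

\section{Main results}

Adding a constant $a$ to $L$ adds $a\tau$ to both actions. In the two theorems below this shifts $\bL_\tau$ by $a\tau$, $\bar H$ by $-a$ and the discounted solutions by $a/\delta$, and it affects no assertion. By superlinearity we may therefore assume that
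\begin{equation}\label{eq:norm}
L(x,v)\ge|v|,\qquad\forall\,x,v .
\end{equation}
In particular, the length of a curve is at most its action. We put $M:=\max\{L(x,v):x\in\T^d,\ |v|\le1\}$. Unless otherwise stated, the constants $C$, $R$ and those implied by $O(\cdot)$ depend only on $H$. They may change from line to line.

\begin{prop}[Comparison estimate]\label{p:comp}
For each $R>0$ there is $C=C(R)$ such that $|\cE_\tau(x,y)-\cL_\tau(x,y)|\le C\tau^2$ whenever $\tau>0$ and $|y-x|\le R\tau$.
\end{prop}

\begin{definition}
For a bounded periodic function $g$, set
\[
T_\tau[g](y):=\inf_{x\in\R^d}\{g(x)+\cL_\tau(x,y)\},\qquad
T^\tau[g](y):=\inf_{x\in\R^d}\{g(x)+\cE_\tau(x,y)\}.
\]
We say that $g$ is \emph{$\kappa$-Lipschitz at scale $\tau$} if $g(y)-g(x)\le\kappa(|y-x|+\tau)$ for all $x,y$.
\end{definition}

Both operators are monotone and commute with the addition of constants, so they are non-expansive for $\|\cdot\|$. Cutting and concatenating curves gives $T^{t+s}=T^t\circ T^s$. Since $\cL_\tau$ is continuous and coercive, $T_\tau$ preserves $C^0(\T^d)$, and its infimum is attained when $g$ is continuous.

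\begin{prop}[A priori compactness]\label{p:apriori}
Let $\tau>0$ and $g\in C^0(\T^d)$.
\begin{enumerate}[(i)]
\item If $g\le T_\tau[g]$ or $g\le T^\tau[g]$, then $g$ is $M$-Lipschitz at scale $\tau$.
\item If $g$ is $\kappa$-Lipschitz at scale $\tau$, then, with $R$ and $C$ depending only on $\kappa$ and $H$:
\begin{enumerate}[(a)]
\item for either action $E_\tau\in\{\cL_\tau,\cE_\tau\}$ and $|y-x|>R\tau$, we have $g(x)+E_\tau(x,y)>g(y)+E_\tau(y,y)$;
\item $\|T^\tau[g]-g\|\le R\tau$ and $\|T^\tau[g]-T_\tau[g]\|\le C\tau^2$;
\item $\Lip(T_\tau[g])\le C$.
\end{enumerate}
\end{enumerate}
\end{prop}

The next statement contains \eqref{eq:key} and is used for both schemes.

\begin{prop}[Residual estimate]\label{p:res}
For each $\kappa>0$ there is $C=C(\kappa)$ such that, if $g$ is periodic, $\Lip(g)\le\kappa$ and $|a|\le\kappa$, then
\[
\|T^t[g]-g-ta\|\le\frac t\tau\,\|T_\tau[g]-g-\tau a\|+C\tau(1+t),\qquad\forall\,t,\tau>0 .
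\]
\end{prop}

\begin{theorem}[First approximation scheme]\label{t:one}
For a Tonelli Hamiltonian, consider the following equations in the continuous periodic unknowns $u_\tau$ and $u$:
\begin{align}
u_\tau(y)+\bL_\tau&=\min_{x\in\R^d}\{u_\tau(x)+\cL_\tau(x,y)\},\quad\forall y,\tag{E1}\label{E1}\\
u(y)-t\bar H&=\min_{x\in\R^d}\{u(x)+\cE_t(x,y)\},\quad\forall y,\ \forall t>0.\tag{E2}\label{E2}
\end{align}
\begin{enumerate}[(i)]
\item For each $\tau>0$, equation \eqref{E1} is solvable for exactly one constant, namely
\[
\bL_\tau=\lim_{k\to+\infty}\ \inf_{z_0,\dots,z_k\in\R^d}\ \frac1k\sum_{i=0}^{k-1}\cL_\tau(z_i,z_{i+1}).
\]
\item Equation \eqref{E2} is solvable for exactly one constant, given by
\[
-\bar H=\lim_{t\to+\infty}\frac1t\min_{x,y\in\R^d}\cE_t(x,y).
\]
\item $|\bL_\tau/\tau+\bar H|\le C\tau$ for all $\tau>0$.
\item Let $\tau>0$ and let $g$ solve \eqref{E1} or \eqref{E2}. Then
\begin{enumerate}[(a)]
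\item $\Lip(g)\le C$, and $\|g\|\le C$ when $\min g=0$;
\item for either action $E_\tau$, every minimizer $x$ of $g(x)+E_\tau(x,y)$ satisfies $|y-x|\le R\tau$.
\end{enumerate}
\item Some sequence of solutions $u_{\tau_i}$ of \eqref{E1}, with $\tau_i\to0$, converges uniformly. The limit of any such sequence solves \eqref{E2}.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 9]{ST}, where (iii) and (iv) are stated for $\tau\le1$. We prove it in section \ref{s:one}. Particular classes of Lagrangians were treated in \cite{Gom,CCDG,BFZ}. The proof in \cite{ST} quotes the solvability of \eqref{E1}, the existence of $C^2$ minimizers, and uniform bounds on their velocity and acceleration. It checks six axioms for each action, and obtains (ii) from a separate study of min-plus semigroups at rational and then irrational times. Camilli and Mendico have since given two other proofs of (iii). One transfers Mather measures between the two models \cite{CMa}. The other, which also discretizes space, uses the Euler--Lagrange equation along the calibrated curves of a weak KAM solution \cite{CMb}. Both take the continuous theory as known.

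Two changes remove all these prerequisites. Proposition \ref{p:comp} is proved by testing an arbitrary curve against one constant covector, a device familiar from Tonelli's semicontinuity theorem. And the continuous problem is not solved beforehand, since (ii), (iii) and (v) are all read off \eqref{eq:key}. The remaining ingredients are borrowed. The passage from a coarse Lipschitz bound to short jumps and then to a true Lipschitz bound comes from \cite{ST}. The iteration of a one-step error appears in \cite{BFZ,ST,CMb}, and the construction of $u_\tau$ by discounting follows \cite{LPV}.

We turn to the discounted problem. For $\tau,\delta\in(0,1]$ the equations are
\begin{align}
u_{\tau,\delta}(y)&=\min_{x\in\R^d}\{(1-\tau\delta)u_{\tau,\delta}(x)+\cL_\tau(x,y)\},\tag{E3}\label{E3}\\
u_\delta(y)&=\inf_{\substack{\gamma\in C^2([-t,0],\R^d)\\ \gamma(0)=y}}\Big\{e^{-\delta t}u_\delta(\gamma(-t))+\int_{-t}^0e^{\delta s}L(\gamma,\dot\gamma)\,ds\Big\},\tag{E4}\label{E4}
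\end{align}
for all $y\in\R^d$ and $t>0$. We abbreviate
\[
w_{\tau,\delta}:=u_{\tau,\delta}-\frac{\bL_\tau}{\tau\delta},\qquad w_\delta:=u_\delta+\frac{\bar H}{\delta}.
\]
A configuration $(x_n)_{n\le0}$ is \emph{calibrated} if each $x_{n-1}$ attains the minimum in \eqref{E3} at $y=x_n$. When $\tau\delta<1$, a telescoping sum shows that these are the configurations minimizing $\sum_{k\ge0}(1-\tau\delta)^k\cL_\tau(x_{-k-1},x_{-k})$ with $x_0$ fixed.

\begin{definition}
On $\T^d\times\T^d$ define the continuous cost and the \emph{Ma\~n\'e potential}
\begin{align*}
c_\tau(x,y)&:=\min_{k\in\mathbb Z^d}\cL_\tau(x,y+k)-\bL_\tau,\\
\Phi_\tau(x,y)&:=\inf\Big\{\sum_{k=0}^{n-1}c_\tau(x_k,x_{k+1}):\ n\ge1,\ x_0=x,\ x_n=y\Big\}.
\end{align*}
A \emph{stationary plan} is a probability measure $\pi$ on $\T^d\times\T^d$ whose two marginals are the same measure $\mu_\pi$. It is \emph{minimizing} if $\int c_\tau\,d\pi$ is least among stationary plans. The \emph{balanced discrete weak KAM solution} is
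\[
u_\tau^*(y):=\inf\Big\{\int\Phi_\tau(z,y)\,\mu_\pi(dz):\ \pi\text{ minimizing}\Big\}.
\]
\end{definition}

\begin{theorem}[Second approximation scheme]\label{t:two}
For a Tonelli Hamiltonian and $\tau,\delta\in(0,1]$, each of \eqref{E3} and \eqref{E4} has exactly one continuous periodic solution, and the following hold.
\begin{enumerate}[(i)]
\item Fix $\delta$ and $x$. For each $\tau$ take a calibrated configuration with $x_0=x$, and let $\gamma_{\tau,\delta}$ be the piecewise affine curve with $\gamma_{\tau,\delta}(n\tau)=x_n$. Along some sequence $\tau_i\to0$ these curves converge, locally uniformly on $(-\infty,0]$, to a $C^2$ curve $\gamma_\delta$ such that $\|\dot\gamma_\delta\|\le C$, $\|\ddot\gamma_\delta\|\le C$ and
\[
u_\delta(x)=e^{-\delta t}u_\delta(\gamma_\delta(-t))+\int_{-t}^0e^{\delta s}L(\gamma_\delta,\dot\gamma_\delta)\,ds,\qquad\forall t\ge0 .
\]
\item We have
\begin{enumerate}[(a)]
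\item $\Lip(u_{\tau,\delta})\le C$;
\item $|y-x|\le R\tau$ for every minimizer $x$ in \eqref{E3};
\item $\|u_{\tau,\delta}-u_\delta\|\le C\tau/\delta$ and $\|w_{\tau,\delta}-w_\delta\|\le C\tau/\delta$.
\end{enumerate}
\item For fixed $\tau$, $w_{\tau,\delta}\to u_\tau^*$ uniformly as $\delta\to0$.
\item As $\delta\to0$, $w_\delta$ converges uniformly to a solution $u^*$ of \eqref{E2}. Moreover $w_{\tau,\delta}\to u^*$ uniformly as $\delta\to0$ and $\tau/\delta\to0$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 20]{ST}, and we prove it in section \ref{s:two}. As in \cite{ST}, the proof of (i) starts from the discrete Euler--Lagrange equation. The proof of (iii) uses the exponentially weighted measures of \cite{DFIZa,ST}. We test them directly against $\Phi_\tau$, which avoids the Aubry classes, the ergodic decomposition and the recurrence theorem of Atkinson used in \cite{ST}. The existence of $u^*$ is quoted in \cite{ST} from \cite{DFIZb}. Here it follows from the next statement.

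\begin{prop}[Persistence of lower bounds]\label{p:pers}
Let $w$ solve \eqref{E2} and let $0<\varepsilon\le\delta\le1$. If $w\le w_\delta$, then $w\le w_\varepsilon$.
\end{prop}

We have not seen this observation elsewhere. It is reminiscent of the monotonicity in $\delta$ noted in \cite{DFIZb} when constants are subsolutions. Ni and Zavidovique \cite{NZ} recently gave another short proof that $w_\delta$ converges, using truncated calibrated curves and Mather measures. Their proof also describes $u^*$ in terms of those measures. Ours does not, and theorem \ref{t:two} does not require it.

\section{First approximation scheme}\label{s:one}

\begin{proof}[Proof of proposition \ref{p:comp}]
Let $v=(y-x)/\tau$, so that $|v|\le R$. The straight segment gives
\[
\cE_\tau(x,y)\le\cL_\tau(x,y)+C\tau^2\qquad\text{and}\qquad\cE_\tau(x,y)\le C\tau .
\]
For the converse put $p=\partial_vL(x,v)$. Then $L(x,v)=p\cdot v-H(x,p)$. Since $|p|$ is bounded in terms of $R$, the function $H(\cdot,p)$ is $C$-Lipschitz. Let $\gamma$ be any curve from $x$ to $y$ in time $\tau$, with finite action $A$. By \eqref{eq:norm} it stays within distance $A$ of $x$, so Fenchel's inequality gives
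\[
A\ge\int_0^\tau\big[p\cdot\dot\gamma-H(\gamma,p)\big]ds\ge\tau\big[p\cdot v-H(x,p)\big]-C\tau A=\cL_\tau(x,y)-C\tau A .
\]
Taking the infimum over $\gamma$, we get $\cL_\tau(x,y)\le(1+C\tau)\cE_\tau(x,y)\le\cE_\tau(x,y)+C^2\tau^2$.
\end{proof}

\begin{proof}[Proof of proposition \ref{p:apriori}]
{\it Part 1: item (i).} Either action satisfies $E_\tau(x,y)\le M\tau$ for $|y-x|\le\tau$. Hence $g(y)-g(x)\le M\tau$ for such pairs. An arbitrary segment $[x,y]$ splits into at most $|y-x|/\tau+1$ pieces of length at most $\tau$, and we add the inequalities.

{\it Part 2: item (ii).} Choose $B\ge0$ with $L(x,v)\ge(\kappa+1)|v|-B$. Then $E_\tau(x,y)\ge(\kappa+1)|y-x|-B\tau$ for either action, so
\[
g(x)+E_\tau(x,y)\ge g(y)+|y-x|-(\kappa+B)\tau,\qquad g(y)+E_\tau(y,y)\le g(y)+M\tau .
\]
With $R:=\kappa+B+M$ this proves (a) and the first half of (b). By (a), both infima may be restricted to $|y-x|\le R\tau$, where proposition \ref{p:comp} gives the second half. Finally, let $x$ attain $T_\tau[g](y)$ and let $|z-y|\le\tau$. Then
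\[
T_\tau[g](z)-T_\tau[g](y)\le\cL_\tau(x,z)-\cL_\tau(x,y)\le|z-y|\max_{|v|\le R+1}|\partial_vL| ,
\]
and (c) follows by subdividing segments.
\end{proof}

\begin{proof}[Proof of proposition \ref{p:res}]
Let $D(t):=\|T^t[g]-g-ta\|$ and $D(0):=0$. The semigroup property and non-expansiveness give $D(t+s)\le D(t)+D(s)$. Since $g$ is $\kappa$-Lipschitz at every scale, proposition \ref{p:apriori}(ii)(b) gives
\[
D(s)\le(R+\kappa)s,\qquad D(\tau)\le\|T_\tau[g]-g-\tau a\|+C\tau^2 .
\]
Now write $t=n\tau+s$ with $0\le s<\tau$, and use $D(t)\le nD(\tau)+D(s)$.
\end{proof}

The following classical fact serves only to replace $\inf$ by $\min$ in \eqref{E2} and in item (ii). We include the usual time-change argument.

\begin{lemma}\label{l:cont}
For each $t>0$, the function $\cE_t$ is continuous.
\end{lemma}

\begin{proof}
Let $x,y,x',y'$ lie in a fixed ball, on which $\cE_t<\Lambda$, and suppose that $h:=|x-x'|+|y-y'|\le t/4$. Let $\gamma$ join $x$ to $y$ in time $t$ with action at most $\Lambda$. By \eqref{eq:norm}, $|\dot\gamma|\le2\Lambda/t$ on a set of times of measure at least $t/2$. Double the speed on a subset of measure $2h$. This saves a time $h$ and raises the action by at most $hM'$, where $M':=\max_{|v|\le4\Lambda/t}L$. Spend the saved time on unit speed segments from $x'$ to $x$ and from $y$ to $y'$. We obtain $\cE_t(x',y')\le\cE_t(x,y)+(M'+M)h$, and the two pairs play symmetric roles.
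\end{proof}

As $\cE_t(x,y)\ge|y-x|$ and $\cE_t$ is invariant under simultaneous integer translations, the infima in question are attained.

\begin{proof}[Proof of theorem \ref{t:one}]
{\it Part 1: discounted solutions.} Let $\tau>0$, $0<\delta\le1/\tau$ and $\lambda=1-\tau\delta$. The map $g\mapsto T_\tau[\lambda g]$ is a contraction of $C^0(\T^d)$ which preserves non-negativity. Its fixed point $u_{\tau,\delta}\ge0$ is the unique solution of \eqref{E3}. Taking $x=y$ there gives $\delta u_{\tau,\delta}\le M$. The function $g=\lambda u_{\tau,\delta}$ satisfies $g\le u_{\tau,\delta}=T_\tau[g]$, so proposition \ref{p:apriori} applies to it. Thus
\begin{equation}\label{eq:disc}
0\le\delta u_{\tau,\delta}\le M,\qquad\Lip(u_{\tau,\delta})\le C,\qquad|y-x|\le R\tau\ \text{ for minimizers in \eqref{E3}}.
\end{equation}

{\it Part 2: item (i) and the formula in item (ii).} Fix $\tau$. By \eqref{eq:disc} and Ascoli's theorem, along some sequence $\delta\to0$ the functions $u_{\tau,\delta}-\min u_{\tau,\delta}$ converge uniformly to a function $u_\tau$, and $\tau\delta u_{\tau,\delta}$ converges uniformly to a constant $\bL_\tau$. The identity $u_{\tau,\delta}=T_\tau[u_{\tau,\delta}-\tau\delta u_{\tau,\delta}]$ becomes \eqref{E1} in the limit.

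For any solutions of \eqref{E1} and \eqref{E2}, non-expansiveness gives
\[
\|(T_\tau)^k[0]-k\bL_\tau\|\le2\|u_\tau\|,\qquad\|T^t[0]+t\bar H\|\le2\|u\| .
\]
Taking the infimum of $(T_\tau)^k[0]$ and of $T^t[0]$ yields the formulas in (i) and (ii). Hence the constants are unique, and $\bL_\tau/\tau$ and $-\bar H$ lie in $[0,M]$.

{\it Part 3: item (iv).} By part 2, $u_\tau\le T_\tau[u_\tau]$ and $u\le T^t[u]$ for all $t$. By proposition \ref{p:apriori}(i), $u_\tau$ is $M$-Lipschitz at scale $\tau$, and $u$ is so at every scale. Thus $\Lip(u)\le M$, while proposition \ref{p:apriori}(ii) gives (iv)(b) and $\Lip(u_\tau)=\Lip(T_\tau[u_\tau])\le C$. The bound on $\|g\|$ follows by periodicity.

{\it Part 4: items (ii), (iii) and (v).} Proposition \ref{p:res} with $g=u_\tau$ and $a=\bL_\tau/\tau$ is \eqref{eq:key}. The solutions with $\min u_\tau=0$ form a relatively compact family by (iv), so convergent sequences exist. Suppose that $u_{\tau_i}\to u$ uniformly with $\tau_i\to0$. Along a subsequence, $\bL_{\tau_i}/\tau_i$ tends to a number, which we call $-\bar H$. Then \eqref{eq:key} gives $T^t[u]=u-t\bar H$ for all $t>0$. This proves (v) and completes (ii).

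Finally, fix $\tau$. We have $\|T^t[u_\tau]-u+t\bar H\|\le\|u_\tau-u\|$ for all $t$. Dividing \eqref{eq:key} by $t$ and letting $t\to+\infty$ gives (iii).
\end{proof}

This proof applies to any periodic, locally Lipschitz Lagrangian that is convex and uniformly superlinear in $v$. One takes for $p$ a subgradient of $L(x,\cdot)$ at $v$, and replaces bounds on derivatives by local Lipschitz constants. The function $H(\cdot,p)$ is still Lipschitz, because for bounded $p$ the supremum defining it involves only bounded velocities.

\section{Second approximation scheme}\label{s:two}

In this section $\tau,\delta\in(0,1]$ and $\lambda=1-\tau\delta$. The existence and uniqueness of $u_{\tau,\delta}$, and items (ii)(a) and (ii)(b), were obtained with \eqref{eq:disc}.

Let $T^t_\delta[g]$ denote the right side of \eqref{E4}, with $g$ in place of $u_\delta$ and with absolutely continuous curves in place of $C^2$ curves. These operators form a semigroup of contractions, of ratio $e^{-\delta t}$, on bounded periodic functions. Since they commute, they have a common fixed point, which we call $u_\delta$. The proof of item (i) will show that it is the solution of \eqref{E4}.

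\begin{proof}[Proof of item (ii)(c) of theorem \ref{t:two}]
Write $u=u_{\tau,\delta}$ and $\rho=e^{-\tau\delta}$. As $L\ge0$,
\[
\rho\,T^\tau[u]\le T^\tau_\delta[u]\le T^\tau[\rho u].
\]
By proposition \ref{p:apriori}(ii)(b), replacing $T^\tau$ by $T_\tau$ in the outer terms costs $O(\tau^2)$. So does replacing $\rho$ by $\lambda$, because $0\le\rho-\lambda\le\tau^2\delta^2$ and both $\|u\|$ and $\|T_\tau[u]\|$ are at most $2M/\delta$. The right term then becomes $T_\tau[\lambda u]=u$. For the left term let $x$ attain $T_\tau[u](y)$. Then $|y-x|\le R\tau$, so $\cL_\tau(x,y)\le C\tau$ and
\[
\lambda T_\tau[u](y)=\lambda u(x)+\cL_\tau(x,y)-\tau\delta\cL_\tau(x,y)\ge u(y)-C\tau^2 .
\]
Thus $\|T^\tau_\delta[u]-u\|\le C\tau^2$, and by contraction
\[
\|u-u_\delta\|\le\frac{C\tau^2}{1-\rho}\le\frac{2C\tau}{\delta}.
\]
The bound on $w_{\tau,\delta}-w_\delta$ follows from theorem \ref{t:one}(iii). Letting $\tau\to0$ also shows that $\Lip(u_\delta)\le C$.
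\end{proof}

\begin{proof}[Proof of item (i) of theorem \ref{t:two}]
{\it Part 1: an Euler scheme.} For $n\le-1$ put $v_n=(x_{n+1}-x_n)/\tau$ and $p_n=\partial_vL(x_n,v_n)$. Both are bounded, by \eqref{eq:disc}. Applying \eqref{E3} twice gives, for every $\xi\in\R^d$,
\[
u_{\tau,\delta}(x_{n+1})\le\lambda^2u_{\tau,\delta}(x_{n-1})+\lambda\cL_\tau(x_{n-1},\xi)+\cL_\tau(\xi,x_{n+1}),
\]
with equality at $\xi=x_n$. Differentiating there, we find $p_n-\lambda p_{n-1}=\tau\partial_xL(x_n,v_n)$. By Legendre duality,
\[
x_n-x_{n-1}=\tau\partial_pH(x_{n-1},p_{n-1}),\qquad p_n-p_{n-1}=-\tau\partial_xH(x_n,p_n)-\tau\delta p_{n-1}.
\]
Set $z_n=(x_n,p_n)$ and $X(x,p)=(\partial_pH,\,-\partial_xH-\delta p)$, a $C^1$ vector field. The increments $z_n-z_{n-1}$ are $O(\tau)$, and hence equal to $\tau X(z_n)+O(\tau^2)$.

{\it Part 2: the limit.} Put $z_0=(x,p_{-1})$ and let $z^\tau$ be the piecewise affine curve with $z^\tau(n\tau)=z_n$. These curves are uniformly Lipschitz, and
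\[
z^\tau(0)-z^\tau(-t)=\int_{-t}^0X(z^\tau)\,ds+O(\tau(1+t)).
\]
By Ascoli's theorem, a sequence $z^{\tau_i}$ with $\tau_i\to0$ converges locally uniformly to a solution $(\gamma_\delta,p)$ of $\dot z=X(z)$ with $\|p\|\le C$. Therefore $\dot\gamma_\delta=\partial_pH(\gamma_\delta,p)$ is $C^1$, and $\dot\gamma_\delta$ and $\ddot\gamma_\delta$ are bounded in terms of $H$ only. The slopes $v_n=\partial_pH(z_n)$ of $\gamma_{\tau_i,\delta}$ also converge locally uniformly to $\dot\gamma_\delta$.

With $N=\lfloor t/\tau\rfloor$, calibration gives
\[
u_{\tau,\delta}(x)=\lambda^Nu_{\tau,\delta}(x_{-N})+\tau\sum_{k=1}^{N}\lambda^{k-1}L(x_{-k},v_{-k}).
\]
Along $\tau_i$ the Riemann sum converges and, by (ii)(c), $u_{\tau_i,\delta}\to u_\delta$ uniformly. The limit is the identity in (i). In particular $T^t_\delta[u_\delta](x)$ is attained by a $C^2$ curve, so $u_\delta$ solves \eqref{E4}. It is the only bounded solution, since the right side of \eqref{E4} is a contraction.
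\end{proof}

\begin{proof}[Proof of item (iii) of theorem \ref{t:two}]
{\it Part 1: compactness.} The function $w_{\tau,\delta}$ is the fixed point of the monotone contraction $S[g]=T_\tau[\lambda g]-\bL_\tau$. If $g$ solves \eqref{E1} and $g\ge0$, then $S[g]\le g$, so $w_{\tau,\delta}\le g$ by iteration. Likewise $w_{\tau,\delta}\ge g$ if $g\le0$. Taking $g=u_\tau-\min u_\tau$ and $g=u_\tau-\max u_\tau$, we get
\begin{equation}\label{eq:w}
\|w_{\tau,\delta}\|\le C,\qquad\|T_\tau[w_{\tau,\delta}]-w_{\tau,\delta}-\bL_\tau\|\le\tau\delta\|w_{\tau,\delta}\|\le C\tau\delta .
\end{equation}
Fix $\tau$, and let $w$ be the uniform limit of $w_{\tau,\delta}$ along a sequence $\delta\to0$. By Ascoli's theorem it suffices to prove that $w=u_\tau^*$. By \eqref{eq:w}, $w$ solves \eqref{E1}, and summing along chains gives $w(y)\le w(z)+\Phi_\tau(z,y)$. In particular $\Phi_\tau(\cdot,y)$ is finite. It is continuous, being the infimum of an equicontinuous family.

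{\it Part 2: upper bound.} The equation for $w_{\tau,\delta}$ reads
\begin{equation}\label{eq:wc}
w_{\tau,\delta}(y)=\min_{x\in\T^d}\{\lambda w_{\tau,\delta}(x)+c_\tau(x,y)\}.
\end{equation}
Integrating against a stationary plan $\pi$ gives $\tau\delta\int w_{\tau,\delta}\,d\mu_\pi\le\int c_\tau\,d\pi$. Letting $\delta\to0$ shows that $\int c_\tau\,d\pi\ge0$. If $\int c_\tau\,d\pi=0$, it also shows that $\int w\,d\mu_\pi\le0$, and hence
\begin{equation}\label{eq:up}
w(y)\le\int\Phi_\tau(z,y)\,\mu_\pi(dz),\qquad\forall y .
\end{equation}

{\it Part 3: lower bound.} Fix $y$. Starting from $x_0=y$, choose successive minimizers $x_{-1},x_{-2},\dots$ in \eqref{eq:wc}, and put $a_k=c_\tau(x_{-k-1},x_{-k})$. Then $w_{\tau,\delta}(y)=\sum_{k\ge0}\lambda^ka_k$. Let $\pi_\delta$ be the probability measure giving weight $(1-\lambda)\lambda^k$ to the point $(x_{-k-1},x_{-k})$, for $k\ge0$. Its marginals differ by at most $2(1-\lambda)$ in total variation, and $\int c_\tau\,d\pi_\delta=(1-\lambda)w_{\tau,\delta}(y)\to0$. Since $\Phi_\tau(x_{-k-1},y)\le a_0+\dots+a_k$,
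\[
\int\Phi_\tau(z,y)\,\pi_\delta(dz,dz')\le(1-\lambda)\sum_{k\ge0}\lambda^k\sum_{j=0}^ka_j=\sum_{j\ge0}\lambda^ja_j=w_{\tau,\delta}(y).
\]
A weak accumulation point $\pi$ of the $\pi_\delta$, along our sequence, is therefore a stationary plan with $\int c_\tau\,d\pi=0$ and $\int\Phi_\tau(z,y)\,\mu_\pi(dz)\le w(y)$. By part 2, the minimizing plans are exactly the stationary plans of zero cost. Together with \eqref{eq:up}, this gives $w(y)=u_\tau^*(y)$.
\end{proof}

\begin{proof}[Proof of proposition \ref{p:pers}]
Fix $y$, and let $\gamma$ be the curve of item (i) for the discount $\varepsilon$, with $\gamma(0)=y$. Put $\ell=L(\gamma,\dot\gamma)+\bar H$. Letting $t\to+\infty$ in item (i) gives $w_\varepsilon(y)=\int_{-\infty}^0e^{\varepsilon s}\ell\,ds$. The functions $w\circ\gamma$ and $w_\delta\circ\gamma$ are Lipschitz. Applying \eqref{E2} and \eqref{E4} to short arcs of $\gamma$, we get almost everywhere
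\[
(w\circ\gamma)'\le\ell,\qquad(w_\delta\circ\gamma)'+\delta\,w_\delta\circ\gamma\le\ell .
\]
Let $\theta=\varepsilon/\delta$ and $\varphi=(1-\theta)w+\theta w_\delta$, so that $w\le\varphi\le w_\delta$. Combining the two inequalities with weights $1-\theta$ and $\theta$ gives
\[
(\varphi\circ\gamma)'+\varepsilon\,\varphi\circ\gamma\le(\varphi\circ\gamma)'+\theta\delta\,w_\delta\circ\gamma\le\ell .
\]
Multiply by $e^{\varepsilon s}$ and integrate over $(-\infty,0]$. The result is $w(y)\le\varphi(y)\le w_\varepsilon(y)$.
\end{proof}

\begin{proof}[Proof of item (iv) of theorem \ref{t:two}]
By (ii)(c), $w_\delta$ is the uniform limit of $w_{\tau,\delta}$ as $\tau\to0$. The family $(w_\delta)$ is therefore bounded and uniformly Lipschitz. Apply proposition \ref{p:res} with $g=w_{\tau,\delta}$ and $a=\bL_\tau/\tau$, use \eqref{eq:w}, and let $\tau\to0$. This gives
\[
\|T^t[w_\delta]-w_\delta+t\bar H\|\le Ct\delta ,
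\]
so every accumulation point of $w_\delta$, as $\delta\to0$, solves \eqref{E2}.

Let $w$ and $w'$ be two accumulation points and let $\eta>0$. The solution $w-\eta$ lies below some $w_\delta$. By proposition \ref{p:pers} it lies below $w_\varepsilon$ for all $\varepsilon\le\delta$, and hence below $w'$. Thus $w\le w'$, and by symmetry $w=w'$. So $w_\delta$ converges to a solution $u^*$ of \eqref{E2}, and
\[
\|w_{\tau,\delta}-u^*\|\le C\frac\tau\delta+\|w_\delta-u^*\|\longrightarrow0\qquad\text{as }\delta\to0,\ \tau/\delta\to0 .\qedhere
\]
\end{proof}

\end{document}
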